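\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\SYM}{{\bf SYM}}
\newcommand{\BAL}{{\bf BAL}}
\newcommand{\MIN}{{\bf MIN}}
\newcommand{\POS}{{\bf POS}}
\newcommand{\UNI}{{\bf UNI}}
\newcommand{\GG}{\mathbb G}
\newcommand{\G}{\vec G}
\newcommand{\vm}{\vec m}
\newcommand{\PSI}{\vec\psi}
\newcommand{\RHO}{\vec\rho}
\newcommand{\SIGMA}{\vec\sigma}
\newcommand{\TAU}{\vec\tau}
\newcommand{\GAMMA}{\vec\gamma}
\newcommand{\THETA}{\vec\theta}
\newcommand{\CHI}{\vec\chi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
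\newcommand{\fS}{\mathfrak S}
\newcommand{\Erw}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eig}{\mathrm{Eig}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eul}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\vec 1}
\newcommand{\dc}{d_{\mathrm{cond}}}
\newcommand{\Yv}{Y_{\mathrm v}}
\newcommand{\Yc}{Y_{\mathrm c}}
\newcommand{\bc}[1]{\left({#1}\right)}
\newcommand{\brk}[1]{\left[{#1}\right]}
\newcommand{\bck}[1]{\left\langle{#1}\right\rangle}
\DeclareMathOperator{\Tr}{tr}

\begin{document}

\title{The number of solutions in the replica symmetric phase: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below the condensation threshold, the number of solutions of a symmetric random constraint satisfaction problem is governed by the number of constraints and by the short cycles.
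Its limiting distribution was determined by Coja-Oghlan, Kapetanopoulos and M\"uller [CPC 2020], who built on two earlier papers about soft constraints.
We give a short, self-contained proof of their theorem, with a corrected normalising constant.
The proof works with the likelihood ratio of a Poisson model, for which hard constraints need no special treatment.
It also shows that the hypothesis {\bf MIN} and the concavity part of the hypothesis {\bf BAL} can be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_intro}

\subsection{Background and motivation}
How many solutions does a sparse random constraint satisfaction problem (`CSP') have?
The cavity method predicts that in many symmetric problems the first moment gives the right exponential order up to a certain density, the {\em condensation threshold} $\dc$~\cite{pnas}.
This threshold is defined by a variational problem.
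In general it lies beyond the reach of the plain second moment method.

Coja-Oghlan, Kapetanopoulos and M\"uller~\cite{CKM} proved much more than this prediction.
Their main theorem identifies the limiting distribution of the number of solutions at every density $d<\dc$.
The proof is long.
It imports substantial results on strictly positive constraint functions from~\cite{CEJKK,CKPZ}, and it then has to deal with the fact that one hard constraint may destroy almost all solutions.

Here we prove the theorem from scratch.
We measure the effect of a change to the instance through the function $x\ln x-x+1$ of an exact likelihood ratio.
This function is continuous at $0$, so hard constraints cause no trouble.
The general statement is in Section~\ref{Sec_results}.
We first illustrate it by two examples.

\subsection{Random graph colouring}
Let $q\geq3$ and let $Z$ count the proper $q$-colourings of a uniformly random graph with $n$ vertices and $\vm\sim\Po(dn/2)$ edges.
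Put $\delta_\ell=(q-1)(1-q)^{-\ell}$ and let $K_\ell\sim\Po(d^\ell/(2\ell))$ be independent.
For $d<\dc$ the theorem states that, in distribution,
$$\frac{Z}{q^n(1-1/q)^{\vm}}\longrightarrow\bc{1+\frac d{q-1}}^{\frac{1-q}2}\exp\bc{-\frac{d\delta_1}2-\frac{d^2\delta_2}4}\prod_{\ell\geq3}(1+\delta_\ell)^{K_\ell}\exp\bc{-\frac{d^\ell\delta_\ell}{2\ell}}.$$
The variable $K_\ell$ stands for the number of cycles of length $\ell$.

\subsection{Random parity constraints}
Let $k\geq3$ and let $Z$ count the solutions of $\vm\sim\Po(dn/k)$ random equations modulo $2$ in $n$ unknowns, each with $k$ unknowns and a uniformly random right hand side.
In this case the cycles have no effect, and the theorem gives $Z/2^{n-\vm}\to1$ for $d<\dc$.
For odd $k$ this model violates the hypothesis \MIN\ of~\cite{CKM}.
Thus dropping that hypothesis does enlarge the class of models.

\section{Main results}\label{Sec_results}

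\subsection{Random constraint satisfaction problems}
We use the model of~\cite{CKM}.
Fix a set $\Omega$ of size $q\geq2$, an integer $k\geq2$, and a finite set $\Psi$ of functions $\Omega^k\to[0,1]$ that is closed under permuting the arguments.
Let $\PSI$ be drawn from a distribution $P$ with support $\Psi$, and assume that
$$\xi=q^{-k}\sum_{\tau\in\Omega^k}\Erw[\PSI(\tau)]>0.$$
A {\em constraint} on the variables $[n]=\{1,\ldots,n\}$ is a tuple $a=(\psi,i_1,\ldots,i_k)\in\Psi\times[n]^k$.
An {\em instance} $G$ is a finite multiset of constraints, and its {\em partition function} is
$$Z(G)=\sum_{\sigma\in\Omega^n}\ \prod_{(\psi,i_1,\ldots,i_k)\in G}\psi(\sigma_{i_1},\ldots,\sigma_{i_k}).$$
We also regard $G$ as a bipartite multigraph that joins each constraint to its $k$ variables.
The instance is {\em simple} if every constraint has $k$ distinct variables and no two constraints have the same set of variables.
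For $d>0$ the random instance $\GG$ has $\vm\sim\Po(dn/k)$ constraints.
Given $\vm$, their tuples of variables are uniformly random subject to simplicity, and their functions are independent copies of $\PSI$.
(We disregard the event $\vm>\binom nk$, whose probability is superexponentially small.)

Let $\cP(\Omega)$ be the simplex of distributions on $\Omega$ and let $u$ be the uniform distribution.
Let $\cP^2(\Omega)$ be the space of distributions on $\cP(\Omega)$, and let $\cP_*^2(\Omega)$ consist of those with mean $u$.
We identify $s\in\Omega$ with the point mass at $s$ and extend each $\psi$ multilinearly:
$$\psi(\rho_1,\ldots,\rho_k)=\sum_{\tau\in\Omega^k}\psi(\tau)\prod_{j=1}^k\rho_j(\tau_j).$$
The hypotheses are as follows.
Each statement lists those that it uses.
\begin{description}
\item[SYM] The law of $\PSI$ is invariant under permuting the arguments, and $\psi(s,u,\ldots,u)=\xi$ for all $\psi\in\Psi$, $s\in\Omega$.
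\item[BAL] The function $\phi(\rho)=\Erw[\PSI(\rho,\ldots,\rho)]$ satisfies $\phi(\rho)\leq\phi(u)=\xi$ for all $\rho\in\cP(\Omega)$.
\item[UNI] If $G$ is unicyclic and each of its constraints has $k$ distinct variables, then $Z(G)>0$.
\end{description}
Conditions \SYM\ and \UNI\ are those of~\cite{CKM}.
There \BAL\ also requires $\phi$ to be concave.
The main theorem of~\cite{CKM} further assumes \MIN, which asks that the uniform overlap be the unique minimiser of a certain polynomial.
We need neither requirement.

\subsection{The number of solutions}
Let $\Lambda(x)=x\ln x$, with $\Lambda(0)=0$.
For $\pi\in\cP^2(\Omega)$ let $\GAMMA\sim\Po(d)$, let $\PSI,\PSI_i$ have law $P$ and let $\RHO_j,\RHO_{i,j}$ have law $\pi$, all independent.
The Bethe functional and the condensation threshold are
\begin{align}
\cB(d,\pi)&=\Erw\brk{\frac1{q\xi^{\GAMMA}}\Lambda\bc{\sum_{s\in\Omega}\prod_{i=1}^{\GAMMA}\PSI_i(\RHO_{i,1},\ldots,\RHO_{i,k-1},s)}-\frac{d(k-1)}{k\xi}\Lambda\bc{\PSI(\RHO_1,\ldots,\RHO_k)}},\label{eqBethe}\\
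\dc&=\inf\Big\{d>0:\sup_{\pi\in\cP_*^2(\Omega)}\cB(d,\pi)>\ln q+\frac dk\ln\xi\Big\}.\nonumber
\end{align}
Define the $q\times q$ matrices
$$\Phi_\psi(s,s')=\frac{\psi(s,s',u,\ldots,u)}{q\xi},\qquad\Phi=\Erw[\Phi_{\PSI}],$$
and let $\eig(\Phi)$ be the multiset of eigenvalues of $\Phi$.
Throughout we write
$$c=d(k-1),\qquad\ell_0=2+\one\{k=2\}.$$
The following is the main theorem of~\cite{CKM} (Theorem~2.7 there), under our weaker hypotheses.

\begin{theorem}[\SYM, \BAL, \UNI]\label{Thm_main}
Let $0<d<\dc$.
Let $K_\ell\sim\Po(c^\ell/(2\ell))$ and let $\PSI_{\ell,i,j}$ have law $P$, all independent.
Then
$$\cK=\prod_{\ell=1}^{\ell_0-1}\exp\bc{\frac{c^\ell}{2\ell}(1-\Tr\Phi^\ell)}\cdot\prod_{\ell\geq\ell_0}\brk{\exp\bc{\frac{c^\ell}{2\ell}(1-\Tr\Phi^\ell)}\prod_{i=1}^{K_\ell}\Tr\prod_{j=1}^\ell\Phi_{\PSI_{\ell,i,j}}}$$
converges and is positive almost surely.
Moreover, $\eig(\Phi)\subset(-\infty,0]\cup\{1\}$ and, in distribution as $n\to\infty$,
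\begin{equation}\label{eqmain}
\frac{Z(\GG)}{q^n\xi^{\vm}}\longrightarrow\cK\prod_{\lambda\in\eig(\Phi)\setminus\{1\}}(1-c\lambda)^{-1/2}.
\end{equation}
\end{theorem}

The February 2018 version of~\cite{CKM}, whose numbering we follow, prints \eqref{eqmain} with $q^{n+1/2}$ in place of $q^n$ and with the exponent $+1/2$ on the right.
Both need correcting, as the case $c<1$ shows.
In that case all components are trees or unicyclic with high probability, so by \SYM\ the left side of \eqref{eqmain} is exactly a product of traces, one for each cycle.
On the right the exponential factors of $\cK$ multiply to $\prod_{\lambda\neq1}(1-c\lambda)^{1/2}$, and the constant in \eqref{eqmain} is the one that cancels them.

\subsection{The condensation phase transition}
Theorem~\ref{Thm_main} implies that $\sqrt[n]{Z(\GG)}\to q\xi^{d/k}$ in probability for $d<\dc$.
This is the first half of \cite[Theorem~2.5]{CKM}.
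The second half shows that the range $d<\dc$ is best possible under one more hypothesis.
\begin{description}
\item[POS] For all $\pi,\pi'\in\cP_*^2(\Omega)$, with independent samples $\RHO_j$ from $\pi$ and $\RHO_j'$ from $\pi'$, and for all $f(x)=(1-x)^\ell$, $\ell\geq2$,
\begin{equation}\label{eqPOS}
\Erw\brk{f(\PSI(\RHO_1,\ldots,\RHO_k))+(k-1)f(\PSI(\RHO'_1,\ldots,\RHO'_k))-kf(\PSI(\RHO_1,\RHO_2',\ldots,\RHO'_k))}\geq0.
\end{equation}
\end{description}

\begin{theorem}[\SYM, \BAL, \POS]\label{Thm_cond}
If $d>\dc$, then there is $\eps>0$ with
$\limsup_{n\to\infty}\pr[\sqrt[n]{Z(\GG)}>q\xi^{d/k}-\eps]^{1/n}<1-\eps$.
\end{theorem}

\noindent
This statement plays no part in the proof of Theorem~\ref{Thm_main}.
It follows quickly from the same lemmas, so we prove it in Appendix~\ref{Apx_cond}.

\subsection{Discussion and related work}
The proof of Theorem~\ref{Thm_main} in~\cite{CKM} shows that overlaps in a planted model are trivial, truncates the second moment accordingly, and conditions on short cycles.
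This plan comes from~\cite{CEJKK,CKPZ} and we keep it.
The savings are in three places.

First, \cite{CKM} softens the constraints, quotes the Aizenman--Sims--Starr bound of~\cite{CKPZ} and the expansion behind the Kesten--Stigum bound of~\cite{CEJKK}, and then removes the softening.
Adding one constraint requires a coupling of planted assignments and a rewiring argument \cite[Lemmas~6.8 and~6.9]{CKM}.
In our model the planted assignment is exactly uniform at every density.
One identity, Lemma~\ref{Lemma_chain}, covers both the addition of a constraint and the addition of a variable.
We prove the two required bounds directly for hard constraints.

Second, we do not estimate the overlap matrix itself.
We estimate only the scalar $R$ that appears in the exponent of the second moment, and we truncate by $R$.
This is why \MIN\ disappears.
Convexity in $d$ replaces the monotonicity argument of \cite[Appendix~C]{CKM}.

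Third, we never condition the moments on the number of constraints.
The second moment is an expectation over two uniform assignments, which the central limit theorem evaluates.
Small subgraph conditioning then amounts to expanding one square.

Most of the individual devices are known.
The closest later work is by Mossel, Sly and Sohn~\cite{MSS}.
They observed that the likelihood ratio suits the truncated second moment better than the partition function does, and they found its limit law below the weak recovery threshold.
Their starting point is the impossibility of weak recovery, whereas here the corresponding statement has to be derived from the formula for $\dc$.
The cavity comparison goes back to Aizenman, Sims and Starr~\cite{ASS} and, for planted models, to~\cite{CKPZ}.
It is applied directly to a relative entropy, with hard constraints allowed, for a planted matching in \cite[Section~10]{kSAT}.
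Convexity in the intensity of Poisson observations is used by Dominguez and Mourrat~\cite{DM}.
Lemma~\ref{Lemma_pin} and its entropy proof are due to Montanari~\cite{Montanari} and Raghavendra and Tan~\cite{RT}; see also~\cite{CKPZ}.
The idea of perturbing the Bethe functional in Section~\ref{Sec_KS} is from~\cite{CEJKK}.
Small subgraph conditioning is due to Robinson and Wormald~\cite{RW} and Janson~\cite{Janson}, and the $L^2$ form that we use also appears in work of Dey and Kang~\cite{DK}.
Finally, Panagiotou and Pasch~\cite{PP} removed the concavity assumption from the results on the exponential order for positive constraint functions.

\section{Preliminaries and notation}

Constants in $O$-notation may depend on $P$ and on the densities.
For vectors and matrices, $(\cdot,\cdot)$ and $\|\cdot\|$ are the Euclidean inner product and norm.
The empirical distribution of $\sigma\in\Omega^n$ is $\rho_\sigma$, and that of the pairs $(\sigma_i,\tau_i)$ is $\rho_{\sigma,\tau}$.
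We call $\sigma$ {\em nearly balanced} if $\|\rho_\sigma-u\|\leq n^{-1/3}$.

\subsection{Matrices}
For distinct $r,r'\in[k]$ define $\Phi_\psi^{r,r'}$ like $\Phi_\psi$, but with $s,s'$ in positions $r,r'$.
By \SYM\ these matrices are doubly stochastic, and $\Phi_{\PSI}^{r,r'}$ has the law of $\Phi_{\PSI}$.
In particular, so does $\Phi_{\PSI}^\top$.
Let $U$ be the matrix with all entries $1/q$ and put
$$A_\psi=\Phi_\psi-U,\qquad A=\Phi-U,\qquad\Xi_0:\RR^{\Omega\times\Omega}\to\RR^{\Omega\times\Omega},\quad S\mapsto\Erw[A_{\PSI}SA_{\PSI}^\top].$$
Then $A$ and $\Xi_0$ are self-adjoint, and $UA_\psi=A_\psi U=0$.
Let $\vec t_\ell=\Tr(\Phi_{\PSI_1}\cdots\Phi_{\PSI_\ell})$ and $\vec A_\ell=A_{\PSI_1}\cdots A_{\PSI_\ell}$.
Since $\Phi_{\PSI_1}\cdots\Phi_{\PSI_\ell}=U+\vec A_\ell$ and $\Xi_0^\ell=\Erw[\vec A_\ell\otimes\vec A_\ell]$, we have
\begin{equation}\label{eqtrace}
\Erw[\vec t_\ell]=\Tr\Phi^\ell,\qquad\Erw[(\vec t_\ell-1)^2]=\Erw[(\Tr\vec A_\ell)^2]=\Tr\Xi_0^\ell.
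\end{equation}

\subsection{The Bethe functional}
The function $h(x)=\Lambda(x)-x+1$ is continuous, convex and non-negative on $[0,\infty)$.
With the random variables from \eqref{eqBethe} let
$$\Yv=\frac1q\sum_{s\in\Omega}\prod_{i=1}^{\GAMMA}\frac{\PSI_i(\RHO_{i,1},\ldots,\RHO_{i,k-1},s)}\xi,\qquad\Yc=\frac{\PSI(\RHO_1,\ldots,\RHO_k)}\xi,\qquad B(d,\pi)=\Erw[h(\Yv)]-\frac{d(k-1)}k\Erw[h(\Yc)].$$
As $\Yv\leq\xi^{-\GAMMA}$, the map $\pi\mapsto B(d,\pi)$ is weakly continuous on the compact space $\cP^2(\Omega)$.
If $\pi\in\cP_*^2(\Omega)$, then \SYM\ gives $\Erw[\Yv\mid\GAMMA]=\Erw[\Yc]=1$.
Hence the rule $\Lambda(bx)/b=\Lambda(x)+x\ln b$ yields $B(d,\pi)=\cB(d,\pi)-\ln q-\frac dk\ln\xi$.
Therefore
\begin{equation}\label{eqB}
B(d,\pi)\leq0\qquad\mbox{for all }0<d<\dc,\ \pi\in\cP_*^2(\Omega).
\end{equation}
This is all that the proof of Theorem~\ref{Thm_main} uses about $\dc$.

\section{Proof strategy}\label{Sec_strategy}

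We set up the Poisson model, state four propositions and deduce Theorem~\ref{Thm_main} from them.
The propositions are proved in Sections~\ref{Sec_planted}--\ref{Sec_SSC}.

\subsection{The likelihood ratio}\label{Sec_LR}
For a constraint $a=(\psi,i_1,\ldots,i_k)$ put
$$w_a(\sigma)=\psi(\sigma_{i_1},\ldots,\sigma_{i_k})/\xi\in[0,1/\xi],\qquad\bar w_a=w_a-1.$$
Let $\vec a$ be the random constraint with function $\PSI$ and $k$ independent uniform variables.
Let $\nu=\nu_{n,d}$ be $dn/k$ times the law of $\vec a$, and let $\G$ be a Poisson process with intensity $\nu$.

To compare $\G$ with $\GG$, let $\fS$ be the event that $\G$ is simple.
Uniformly for $m\leq2dn/k$,
\begin{equation}\label{eqsimple}
p(m)=\pr[\fS\mid|\G|=m]=\prod_{j=0}^{m-1}\frac{k!\big(\binom nk-j\big)}{n^k}=\exp\bc{-\binom k2\frac mn-\one\{k=2\}\frac{m^2}{n^2}+o(1)}.
\end{equation}
The law of $\GG$ has density $\one\{\fS\}/p(|\G|)$ with respect to that of $\G$.
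Since $|\G|/n\to d/k$ in probability, $\GG$ is within $o(1)$ in total variation of $\G$ conditioned on $\fS$.

Now define
\begin{equation}\label{eqL}
L_\sigma(G)=\exp\bc{-\int\bar w_a(\sigma)\,\dd\nu(a)}\prod_{a\in G}w_a(\sigma),\qquad L(G)=q^{-n}\sum_{\sigma\in\Omega^n}L_\sigma(G).
\end{equation}
A Poisson process is characterised by the formula $\Erw\prod_{a\in\G}f(a)=\exp\int(f-1)\,\dd\nu$.
It shows that $L_\sigma$ is the density, with respect to $\G$, of the Poisson process $\G^*(\sigma)$ with intensity $w_a(\sigma)\,\dd\nu(a)$.
It also shows that
\begin{equation}\label{eqR}
\Erw[L_\sigma(\G)L_\tau(\G)]=\exp\bc{\frac{dn}kR(\sigma,\tau)},\qquad\mbox{where }R(\sigma,\tau)=\Erw[\bar w_{\vec a}(\sigma)\bar w_{\vec a}(\tau)].
\end{equation}
The {\em planted model} is $\G^*=\G^*(\SIGMA^*)$ with $\SIGMA^*\in\Omega^n$ uniform.
Its density is $L$.
By Bayes' rule the law of $\SIGMA^*$ given $\G^*=G$ is proportional to $L_\sigma(G)$.
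We write $\bck{\cdot}_G$ for the average over independent samples $\SIGMA,\TAU$ from this posterior.
Finally, the quantity in Theorem~\ref{Thm_main} is
\begin{equation}\label{eqX}
X(G)=\frac{Z(G)}{q^n\xi^{|G|}}=q^{-n}\sum_{\sigma\in\Omega^n}g(\sigma)L_\sigma(G),\qquad\mbox{where }g(\sigma)=\exp\bc{\frac{dn}k\bc{\frac{\phi(\rho_\sigma)}\xi-1}}.
\end{equation}
By \BAL\ we have $g\leq1$, and thus $X\leq L$.

\subsection{The overlap and the Kesten--Stigum bound}
Inequality \eqref{eqB} has the following two consequences.

\begin{proposition}[\SYM]\label{Prop_overlap}
If $0<d<\dc$, then $\Erw\bck{R(\SIGMA,\TAU)^2}_{\G^*}=o(1)$.
\end{proposition}

\begin{proposition}[\SYM]\label{Prop_KS}
If $0<d<\dc$, then the operator norm of $\Xi_0$ satisfies $c\|\Xi_0\|_{\mathrm{op}}<1$.
\end{proposition}

\subsection{Moments and cycles}
The next proposition evaluates the averages that arise from \eqref{eqR} and \eqref{eqX}.

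\begin{proposition}[\SYM, \BAL]\label{Prop_moments}
Let $0<d<\dc$ and let $\SIGMA^*,\TAU^*\in\Omega^n$ be uniform and independent.
The matrix $A$ is negative semidefinite, and $\Erw[g(\SIGMA^*)]\to\alpha=\det(\id-cA)^{-1/2}$.
Furthermore, there is $\eta>0$ such that
$$M=\one\{R(\SIGMA^*,\TAU^*)\leq\eta\}\exp\bc{\frac{dn}kR(\SIGMA^*,\TAU^*)}$$
satisfies $\Erw[M]=O(1)$ and $\Erw[g(\SIGMA^*)g(\TAU^*)M]\to\alpha^2\det(\id-c\Xi_0)^{-1/2}$.
\end{proposition}

An {\em $\ell$-cycle} of an instance is a cycle of its bipartite multigraph with $\ell\geq1$ variables and $\ell$ constraints.
It has $2\ell$ traversals, each given by a starting variable and a direction.
Suppose that a traversal enters its $j$th constraint, with function $\psi_j$, at position $r_j$ and leaves at position $r_j'$.
The {\em weight} of the cycle is $\Tr\prod_{j=1}^\ell\Phi_{\psi_j}^{r_j,r_j'}$.
It does not depend on the traversal, because the trace is invariant under cyclic shifts and transposition.
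For each of the finitely many values $t$ of $\vec t_\ell$, let $C_{\ell,t}(G)$ be the number of $\ell$-cycles of weight $t$, and let
$$\kappa_{\ell,t}=\frac{c^\ell}{2\ell}\pr[\vec t_\ell=t].$$

\begin{proposition}[\SYM]\label{Prop_cycles}
Any finitely many of the $C_{\ell,t}(\G)$ converge jointly to independent $\Po(\kappa_{\ell,t})$ variables.
Uniformly over nearly balanced $\sigma$, any finitely many of the $C_{\ell,t}(\G^*(\sigma))$ converge jointly to independent $\Po(t\kappa_{\ell,t})$ variables.
\end{proposition}

\subsection{Proof of Theorem~\ref{Thm_main}}
We have $\Phi\one=\one$, and $\Phi=A$ on $\one^\perp$.
So Proposition~\ref{Prop_moments} gives the claim about $\eig(\Phi)$, and the product over $\lambda$ in \eqref{eqmain} equals $\alpha$.

\medskip\noindent{\em The limit.}
Let $N=(N_{\ell,t})$ be a family of independent $\Po(\kappa_{\ell,t})$ variables.
With $0^0=1$, put
$$W_\ell=\prod_tt^{N_{\ell,t}}\exp((1-t)\kappa_{\ell,t}).$$
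This is the density of $\bigotimes_t\Po(t\kappa_{\ell,t})$ with respect to $\bigotimes_t\Po(\kappa_{\ell,t})$.
The $W_\ell$ are independent with mean one.
By \eqref{eqtrace} and Proposition~\ref{Prop_KS},
\begin{equation}\label{eqW}
\sum_{\ell\geq1}\ln\Erw[W_\ell^2]=\sum_{\ell,t}(t-1)^2\kappa_{\ell,t}=\sum_{\ell\geq1}\frac{c^\ell}{2\ell}\Tr\Xi_0^\ell=-\frac12\ln\det(\id-c\Xi_0)<\infty.
\end{equation}
Hence the martingale $W_1\cdots W_\ell$ converges almost surely and in $L^2$ to a limit $W$ with $\Erw[W^2]=\det(\id-c\Xi_0)^{-1/2}$.
By Poisson thinning, $\cK$ has the law of $W$ conditioned on $N_{\ell,t}=0$ for all $\ell<\ell_0$ and all $t$.

To see that $\cK>0$, let $\ell\geq2$.
Place $\ell$ constraints on a cycle of weight $t$ and fill their remaining positions with fresh variables.
The partition function of this instance is $(q^{k-1}\xi)^\ell t$, so \UNI\ gives $t>0$.
Thus $W_\ell>0$.
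By \eqref{eqW} we have $\sum_\ell\Var(W_\ell)<\infty$, so both $\sum_\ell(W_\ell-1)$ and $\sum_\ell(W_\ell-1)^2$ converge almost surely.
Hence so does $\sum_{\ell\geq2}\ln W_\ell$, and $\cK>0$.

\medskip\noindent{\em The truncation.}
Take $\eta$ from Proposition~\ref{Prop_moments}.
By Proposition~\ref{Prop_overlap} and Markov's inequality there is $\zeta=\zeta(n)\to0$ such that the event
$$\cT=\big\{G:L(G)>0,\ \bck{\one\{R(\SIGMA,\TAU)>\eta\}}_G\leq\zeta\big\}$$
satisfies $\pr[\G^*\in\cT]\to1$.
Let $\tilde X=X(\G)\one\{\G\in\cT\}$.
Since $X\leq L$,
\begin{equation}\label{eqfirst}
\Erw|X(\G)-\tilde X|\leq\pr[\G^*\notin\cT]=o(1).
\end{equation}
If $G\in\cT$ and $\zeta\leq1/2$, then $\bck{\one\{R>\eta\}}_G\leq2\zeta\bck{\one\{R\leq\eta\}}_G$.
Because $X(G)^2=L(G)^2\bck{g(\SIGMA)g(\TAU)}_G$ and $g\leq1$, this gives
$$\tilde X^2\leq q^{-2n}\sum_{\sigma,\tau}(g(\sigma)g(\tau)+2\zeta)\one\{R(\sigma,\tau)\leq\eta\}L_\sigma(\G)L_\tau(\G).$$
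Therefore \eqref{eqR} and Proposition~\ref{Prop_moments} yield
\begin{equation}\label{eqsecond}
\limsup_{n\to\infty}\Erw[\tilde X^2]\leq\alpha^2\det(\id-c\Xi_0)^{-1/2}=\Erw[(\alpha W)^2].
\end{equation}

\medskip\noindent{\em The comparison.}
Write $C=(C_{\ell,t})$ and let $f$ be a bounded function of finitely many of these coordinates.
Proposition~\ref{Prop_cycles} gives $\Erw[f(C(\G))^2]\to\Erw[f(N)^2]$.
All but $o(q^n)$ assignments are nearly balanced.
So \eqref{eqX}, \eqref{eqfirst} and Propositions~\ref{Prop_moments} and~\ref{Prop_cycles} also give
$$\Erw[\tilde Xf(C(\G))]=o(1)+q^{-n}\sum_\sigma g(\sigma)\Erw[f(C(\G^*(\sigma)))]\longrightarrow\alpha\Erw[Wf(N)].$$
Expanding the square and using \eqref{eqsecond}, we obtain
$$\limsup_{n\to\infty}\Erw\big[(\tilde X-f(C(\G)))^2\big]\leq\Erw\big[(\alpha W-f(N))^2\big].$$
The right side is arbitrarily small for $f(N)=\min\{\alpha W_1\cdots W_\ell,b\}$ with $\ell$ and $b$ large.
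In view of \eqref{eqfirst} and Proposition~\ref{Prop_cycles}, it follows that
$$\big(X(\G),(C_{\ell,t}(\G))_{\ell<\ell_0}\big)\longrightarrow\big(\alpha W,(N_{\ell,t})_{\ell<\ell_0}\big)\qquad\mbox{in distribution.}$$
For $k=2$ the event $\fS$ says that there is no $\ell$-cycle with $\ell<\ell_0$.
For $k\geq3$ these two events differ only if two constraints have the same set of $k$ distinct variables, which has probability $O(1/n)$.
Their limiting probability is positive.
Hence $X(\G)$ conditioned on $\fS$ converges to $\alpha\cK$, and by Section~\ref{Sec_LR} so does $X(\GG)$.
\qed

\section{The planted model}\label{Sec_planted}

In this section we prove Proposition~\ref{Prop_overlap}.
We show that below $\dc$ the relative entropy of the planted model is small compared to $n$.
By convexity so is its derivative in $d$, and the derivative controls $R$.

\subsection{Groundwork}
In this subsection $\nu$ is any finite measure on constraints, and we use nothing about the constraints except that $0\leq w_a\leq1/\xi$.
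Define the Poisson process $\G_\nu$, the densities $L_\sigma$ and the planted model $\G_\nu^*$ as in Section~\ref{Sec_LR}.
All moments of $L_\sigma(\G_\nu)$ are finite.

We reveal a few planted values.
Fix an integer $1\leq T\leq n$ and let $\THETA$ be uniform on $\{0,\ldots,T-1\}$, independently of everything else.
Let $\CHI^*=(\SIGMA_1^*,\ldots,\SIGMA_{\THETA}^*)$, and let $\CHI\in\Omega^{\THETA}$ be uniform and independent of $\G_\nu$.
Write $L^\chi$ for the average of $L_\sigma$ over all $\sigma$ that begin with $\chi$.
Then $L^\chi(G)$ is the density of $(\G_\nu^*,\CHI^*)$ with respect to $(\G_\nu,\CHI)$.
The relative entropy of these two pairs is
$$F(\nu)=\Erw[h(L^{\CHI}(\G_\nu))]=\Erw[\ln L^{\CHI^*}(\G_\nu^*)]\geq0.$$
Let $\mu$ be the law of $\SIGMA^*$ given $(\G_\nu^*,\CHI^*)$, and let $\bck\cdot_\nu$ be the average over a sample $\SIGMA$ from $\mu$.
We write $o^*(1)$ for a term $\eps_{n,T}$ with $\lim_{T\to\infty}\limsup_{n\to\infty}|\eps_{n,T}|=0$.

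\begin{lemma}\label{Lemma_chain}
\begin{enumerate}
\item[(i)] Let $\nu'$ be another finite measure, with densities $L'_\sigma$.
With $\G_{\nu'}$ independent of $\mu$,
$$F(\nu+\nu')-F(\nu)=\Erw\brk{h\bc{\bck{L'_{\SIGMA}(\G_{\nu'})}_\nu}}.$$
\item[(ii)] Let $\vec b$ be an independent random constraint with law $\lambda$.
Then $s\mapsto F(\nu+s\lambda)$ is convex and continuously differentiable on $[0,\infty)$, with derivative $\Erw[h(\bck{w_{\vec b}}_{\nu+s\lambda})]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Realise $\G_{\nu+\nu'}$ as the union of independent copies of $\G_\nu$ and $\G_{\nu'}$.
The density \eqref{eqL} for the union is $L_\sigma(\G_\nu)L'_\sigma(\G_{\nu'})$.
Its average over all $\sigma$ that begin with $\CHI$ is $xy$, where $x=L^{\CHI}(\G_\nu)$ and $y$ is the posterior average of $L'_\sigma(\G_{\nu'})$ at the observation $(\G_\nu,\CHI)$.
Set $y=1$ if $x=0$.
Now
\begin{equation}\label{eqh}
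h(xy)=h(x)+xh(y)+(y-1)\Lambda(x).
\end{equation}
The last term has mean zero, since $\Erw[y\mid\G_\nu,\CHI]=1$.
In the middle term the factor $x$ changes the law of $(\G_\nu,\CHI)$ into that of $(\G_\nu^*,\CHI^*)$.
This proves (i).

For (ii) take $\nu'=s\lambda$ with $s\to0$.
If $\G_{\nu'}$ is empty, then $y=1+O(s)$ and $h(y)=O(s^2)$.
With probability $s+O(s^2)$ it consists of one constraint $\vec b$, and then $y=\bck{w_{\vec b}}_\nu+O(s)$.
The remaining cases contribute $O(s^2)$.
Hence
\begin{equation}\label{eqderiv}
F(\nu+s\lambda)-F(\nu)=s\,\Erw[h(\bck{w_{\vec b}}_\nu)]+o(s)\qquad\mbox{uniformly in }\nu.
\end{equation}
So $s\mapsto F(\nu+s\lambda)$ is continuous and its difference quotients converge uniformly.
It is therefore continuously differentiable, with the stated derivative.

Finally, given $\SIGMA^*$, realise $\G^*_{\nu+\nu'}$ as the union of independent copies of $\G_\nu^*$ and $\G^*_{\nu'}$.
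Since the densities multiply, the posterior given the union equals the posterior given both parts.
Thus $\bck{w_{\vec b}}_\nu$ is a conditional expectation of $\bck{w_{\vec b}}_{\nu+\nu'}$.
By Jensen's inequality the derivative is non-decreasing.
\end{proof}

The revealed values make $\mu$ look like a product measure on a few random coordinates.
Write $\mu_{i_1,\ldots,i_r}$ for the law of $(\SIGMA_{i_1},\ldots,\SIGMA_{i_r})$ under $\mu$.

\begin{lemma}\label{Lemma_pin}
Fix $r$ and let $\vec i_1,\ldots,\vec i_r\in[n]$ be uniform and independent.
Uniformly over all $\nu$ that are invariant under permutations of the variables,
$$\Erw\|\mu_{\vec i_1,\ldots,\vec i_r}-\mu_{\vec i_1}\otimes\cdots\otimes\mu_{\vec i_r}\|_{\mathrm{TV}}=o^*(1).$$
\end{lemma}
\begin{proof}
With probability at least $1-r(r+T)/n$ the indices are distinct and exceed $T$.
By symmetry we may then replace them by $\THETA+1,\ldots,\THETA+r$.
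Let $H_j\in[0,\ln q]$ be the conditional entropy of $\SIGMA^*_{j+1}$ given $\G_\nu^*,\SIGMA_1^*,\ldots,\SIGMA_j^*$.
By symmetry and the chain rule for entropy, the expected relative entropy of $\mu_{\THETA+1,\ldots,\THETA+r}$ with respect to the product of its marginals is
$$\frac1T\sum_{\theta=0}^{T-1}\sum_{j=0}^{r-1}(H_\theta-H_{\theta+j})\leq\frac{r^2\ln q}T,$$
because the sum over $\theta$ telescopes.
By Pinsker's inequality the squared total variation distance is at most half the relative entropy.
\end{proof}

Let $\pi_\mu\in\cP^2(\Omega)$ be the empirical distribution of the marginals $\mu_1,\ldots,\mu_n$.
Given $\mu$, the marginals $\mu_{\vec i_j}$ in Lemma~\ref{Lemma_pin} are independent samples from $\pi_\mu$.
The mean of $\pi_\mu$ is $\bck{\rho_{\SIGMA}}_\nu$, and since $\mu$ is a posterior,
\begin{equation}\label{eqbalanced}
\Erw\bck{\|\rho_{\SIGMA}-u\|}_\nu=\Erw\|\rho_{\SIGMA^*}-u\|\leq n^{-1/2}.
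\end{equation}
By compactness, every continuous $f:\cP^2(\Omega)\to\RR$ therefore satisfies, uniformly in $\nu$ and $T$,
\begin{equation}\label{eqcompact}
\Erw[f(\pi_\mu)]\leq\max_{\pi\in\cP_*^2(\Omega)}f(\pi)+o(1).
\end{equation}

\subsection{Adding a variable}
Write $F(n,d)=F(\nu_{n,d})$.
By Lemma~\ref{Lemma_chain} this function is convex in $d$, and
\begin{equation}\label{eqdF}
\frac{\partial}{\partial d}F(n,d)=\frac nk\Erw\big[h\big(\bck{w_{\vec a}}_{\nu_{n,d}}\big)\big].
\end{equation}

\begin{lemma}[\SYM]\label{Lemma_cavity}
If $0<d<\dc$, then $F(n,d)/n=o^*(1)$.
\end{lemma}
\begin{proof}
Let $d'=d(n/(n+1))^{k-1}$.
Then $\nu_{n+1,d}=\nu_{n,d'}+\nu'$, where $\nu'$ is carried by the constraints that contain the variable $n+1$.
We compare both $F(n,d)$ and $F(n+1,d)$ with $F(n,d')$.
Throughout the proof, $\mu$ and $\bck\cdot$ refer to $\nu_{n,d'}$ on $n$ variables, and $\Yv,\Yc$ are formed from $d$ and $\pi_\mu$.

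We have $(d-d')n\to c$.
So convexity, \eqref{eqdF} and Lemma~\ref{Lemma_pin} give
\begin{equation}\label{eqedge}
F(n,d)-F(n,d')\geq\frac{(d-d')n}k\Erw[h(\bck{w_{\vec a}})]=\frac ck\Erw[h(\Yc)]+o^*(1).
\end{equation}

Adding an isolated variable does not change $F$, and under the posterior its value is uniform and independent of the others.
Hence Lemma~\ref{Lemma_chain}(i) gives
$$F(n+1,d)-F(n,d')=\Erw[h(Y)],\qquad Y=\frac1q\sum_{s\in\Omega}\bck{\exp\bc{-\int\bar w_a(\SIGMA,s)\,\dd\nu'(a)}\prod_{a\in\G_{\nu'}}w_a(\SIGMA,s)}.$$
The measure $\nu'$ has mass $d+O(1/n)$, and the constraints that contain $n+1$ more than once have mass $O(1/n)$.
By \SYM\ we may assume that the others contain $n+1$ in the last position.
Thus, outside an event of probability $O(1/n)$, we can couple the product in $Y$ to equal
$$\prod_{j=1}^{\GAMMA}\xi^{-1}\PSI_j(\SIGMA_{\vec i_{j,1}},\ldots,\SIGMA_{\vec i_{j,k-1}},s),$$
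where $\GAMMA\sim\Po(d)$ and the indices are independent and uniform on $[n]$.
For the same reasons, and by \SYM,
$$\int\bar w_a(\sigma,s)\,\dd\nu'(a)=d\bc{\xi^{-1}\Erw[\PSI(\rho_\sigma,\ldots,\rho_\sigma,s)]-1}+O(1/n)=O(\|\rho_\sigma-u\|+1/n).$$
Fix the value of $\GAMMA$.
By \eqref{eqbalanced} we may drop the exponential from $Y$ at an expected cost of $o(1)$.
By Lemma~\ref{Lemma_pin} with $r=(k-1)\GAMMA$ we may then replace the joint law of the values $\SIGMA_{\vec i_{j,l}}$ by the product of their marginals, at an expected cost of $o^*(1)$.
The result is exactly $\Yv$.
Moreover, $Y=O(\xi^{-|\G_{\nu'}|})$ and $\Yv\leq\xi^{-\GAMMA}$.
So $h(Y)$ and $h(\Yv)$ are bounded in $L^2$ uniformly in $n$ and $T$, and large values of $\GAMMA$ and the failure of the coupling are negligible.
Since $h$ is uniformly continuous on bounded subsets of $[0,\infty)$, we conclude that
\begin{equation}\label{eqvertex}
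F(n+1,d)-F(n,d')=\Erw[h(\Yv)]+o^*(1).
\end{equation}

Subtracting \eqref{eqedge} from \eqref{eqvertex} and applying \eqref{eqcompact} and \eqref{eqB}, we get
$$F(n+1,d)-F(n,d)\leq\Erw[B(d,\pi_\mu)]+o^*(1)\leq o^*(1).$$
Summing over $n$ with $T$ fixed proves the lemma, as $F\geq0$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_overlap}}
Pick $D\in(d,\dc)$ and let $\nu=\nu_{n,d}$.
On $[0,1/\xi]$ we have $h(x)\geq\xi(x-1)^2/2$, because $h''(x)=1/x$.
Hence \eqref{eqdF}, convexity, $F\geq0$ and Lemma~\ref{Lemma_cavity} show that
$$\frac\xi2\Erw\big[\bck{\bar w_{\vec a}}_\nu^2\big]\leq\frac kn\frac{\partial}{\partial d}F(n,d)\leq\frac{kF(n,D)}{n(D-d)}=o^*(1).$$
Let $\vec a'$ be an independent copy of $\vec a$.
Then
$$\Erw\bck{R(\SIGMA,\TAU)^2}_{\G^*}=\Erw\big[\bck{\bar w_{\vec a}\bar w_{\vec a'}}_{\G^*}^2\big]\leq\Erw\big[\bck{\bar w_{\vec a}\bar w_{\vec a'}}_\nu^2\big]=\Erw\big[\bck{\bar w_{\vec a}}_\nu^2\bck{\bar w_{\vec a'}}_\nu^2\big]+o^*(1)=o^*(1).$$
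The first step is the definition of $R$.
The second is Jensen's inequality, since $\bck\cdot_\nu$ conditions on $\CHI^*$ as well as on $\G^*$.
The third is Lemma~\ref{Lemma_pin} with $r=2k$, and the last uses $|\bar w_{\vec a'}|\leq1/\xi$.
The left side does not depend on $T$, so it tends to zero.
\qed

\section{The Kesten--Stigum bound}\label{Sec_KS}

We prove Proposition~\ref{Prop_KS} by applying \eqref{eqB} to a distribution concentrated near $u$.
It suffices to show that $c\|\Xi_0\|_{\mathrm{op}}\leq1$ for every $d<\dc$, since $d$ can be increased slightly.

Let $S$ be a positive semidefinite matrix with $S\one=0$.
Let $\vec x$ be $S^{1/2}$ times a vector of independent uniform signs.
Then $\vec x$ is bounded, $\vec x\perp\one$, $\Erw[\vec x]=0$ and $\Erw[\vec x\vec x^\top]=S$.
For small $\eps>0$ the law $\pi$ of $(\one+\eps\vec x)/q$ belongs to $\cP_*^2(\Omega)$.

Both $\Yv$ and $\Yc$ are multilinear in their samples from $\pi$.
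Expand them in powers of $\eps$.
By \SYM\ the constant term is $1$ and the linear term vanishes.
The coefficient of $\eps^2$ is a sum with one term for each pair of samples.
If the two samples are built from the copies $\vec x,\vec x'$, then this term is
\begin{align*}
&q^{-1}\big(\vec x,\Phi_\psi^{r,r'}\vec x'\big)&&\mbox{if they occupy positions $r,r'$ of one factor $\psi$},\\
&q^{-1}\big(\Phi_\psi^{k,r}\vec x,\Phi_{\psi'}^{k,r'}\vec x'\big)&&\mbox{if they occupy positions $r,r'$ of two different factors $\psi,\psi'$ of $\Yv$}.
\end{align*}
The second moments of these terms are $q^{-2}(S,\Xi_0S)$ and $q^{-2}\|\Xi_0S\|^2$, respectively.
Terms of different pairs are orthogonal, since some copy of $\vec x$ occurs in only one of them.
In $\Yc$ there are $\binom k2$ pairs, all of the first kind.
In $\Yv$ the expected numbers of pairs of the two kinds are $d\binom{k-1}2$ and $(k-1)^2\Erw\binom{\GAMMA}2=c^2/2$.

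The terms of higher order in $\Yv$ sum to at most $\eps^3\eul^{O(\GAMMA)}$ in absolute value, and those in $\Yc$ to $O(\eps^3)$.
Further, $h(y)=(y-1)^2/2+O(|y-1|^3)$ uniformly for $y\geq0$.
Since $d\binom{k-1}2-\frac ck\binom k2=-c/2$, we obtain
$$B(d,\pi)=\frac{c\,\eps^4}{4q^2}\big(c\|\Xi_0S\|^2-(S,\Xi_0S)\big)+O(\eps^5)\qquad\mbox{as }\eps\to0.$$
So \eqref{eqB} and Cauchy--Schwarz give $c\|\Xi_0S\|\leq\|S\|$.

The matrix $\Xi_0S$ is again positive semidefinite and annihilates $\one$.
We may therefore iterate, starting from $\Pi=\id-U$, to get $\|\Xi_0^\ell\Pi\|\leq c^{-\ell}\|\Pi\|$.
By \eqref{eqtrace} and Cauchy--Schwarz,
$$\Tr\Xi_0^\ell=\Erw[(\Tr\vec A_\ell)^2]\leq q\,\Erw\|\vec A_\ell\|^2=q\,(\Pi,\Xi_0^\ell\Pi)\leq q^2c^{-\ell}.$$
For even $\ell$ the left side is at least $\|\Xi_0\|_{\mathrm{op}}^\ell$, because $\Xi_0$ is self-adjoint.
Letting $\ell\to\infty$ completes the proof.
\qed

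\section{Small subgraph conditioning}\label{Sec_SSC}

It remains to supply the two routine inputs to the comparison in Section~\ref{Sec_strategy}.

\subsection{Proof of Proposition~\ref{Prop_moments}}
Let
$$\vec y=q\sqrt n\,(\rho_{\SIGMA^*,\TAU^*}-uu^\top),\qquad\vec z=\vec y\one/\sqrt q=\sqrt{qn}\,(\rho_{\SIGMA^*}-u).$$
By the central limit theorem, $\vec y$ converges to a standard Gaussian on the space of matrices whose entries sum to zero.
The function $\phi$ is a polynomial, and $R$ is a polynomial in the overlap:
$$R(\sigma,\tau)=\sum_{s,s'\in\Omega^k}\Erw\brk{(\PSI(s)/\xi-1)(\PSI(s')/\xi-1)}\prod_{j=1}^k\rho_{\sigma,\tau}(s_j,s'_j).$$
Expand $\phi/\xi-1$ and $R$ at the uniform distribution.
By \SYM\ the constant and linear terms vanish, and each of the $\binom k2$ pairs of positions contributes the same quadratic term.
Thus, for $x\perp\one$ and for $S=\rho_{\sigma,\tau}-uu^\top$,
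$$\frac{\phi(u+x)}\xi-1=\binom k2q\,(x,Ax)+O(\|x\|^3),\qquad R(\sigma,\tau)=\binom k2q^2(S,\Xi_0S)+O(\|S\|^3).$$
The first formula, \BAL\ and $A\one=0$ show that $A$ is negative semidefinite.
Rescaling gives
\begin{equation}\label{eqTaylor}
\ln g(\SIGMA^*)=\frac c2(\vec z,A\vec z)+O\bc{\frac{\|\vec z\|^3}{\sqrt n}},\qquad\frac{dn}kR(\SIGMA^*,\TAU^*)=\frac c2(\vec y,\Xi_0\vec y)+O\bc{\frac{\|\vec y\|^3}{\sqrt n}}.
\end{equation}
Hence, for any fixed $\eta>0$, the variables $g(\SIGMA^*)$, $g(\TAU^*)$ and $M$ converge jointly in distribution.
With $\Pi=\id-U$, their limits are functions of the limits of $\Pi\vec yU$, $U\vec y\Pi$ and $\Pi\vec y\Pi$, respectively.
These are projections of a standard Gaussian onto orthogonal subspaces, so they are independent.
The Gaussian integral and Proposition~\ref{Prop_KS} show that the three limits have means $\alpha$, $\alpha$ and $\det(\id-c\Xi_0)^{-1/2}$.
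Since $g\leq1$, it remains to choose $\eta$ so that $M$ is uniformly integrable.

Fix $c\|\Xi_0\|_{\mathrm{op}}<\beta<\beta'<1$ and a small $\eps>0$, and let $\eta=k\beta\eps^2/(2d)$.
Put $Q=\min\{\|\vec y\|,\eps\sqrt n\}$.
Then
$$M\leq\exp(\beta Q^2/2).$$
Indeed, this follows from \eqref{eqTaylor} if $\|\vec y\|\leq\eps\sqrt n$, and from the choice of $\eta$ otherwise.
For a matrix $v$ of norm one, $\sqrt n(v,\vec y)$ is a sum of $n$ independent centred variables, each bounded by $2q$ and of variance at most one.
Bernstein's inequality gives
$$\pr[(v,\vec y)\geq t]\leq\exp\bc{-\frac{t^2}{2+4qt/(3\sqrt n)}}\leq\exp\bc{-\frac{t^2}{2(1+q\eps)}}\qquad\mbox{for }0\leq t\leq\eps\sqrt n.$$
Choose finitely many $v$ such that $\max_v(v,y)\geq(1-\eps)\|y\|$ for all $y$.
For small enough $\eps$, the union bound yields $\pr[Q\geq t]=O(\exp(-\beta't^2/2))$ uniformly in $n$ and $t\geq0$.
Hence $M$ is bounded in $L^p$ for $1<p<\beta'/\beta$.
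\qed

\subsection{Proof of Proposition~\ref{Prop_cycles}}
Let $\sigma$ be nearly balanced.
In $\G^*(\sigma)$, the constraints with function $\psi$ that have the variables $i,i'$ in the positions $r\neq r'$ have total intensity
$$\frac{d}{kn}P(\psi)\big(q\,\Phi_\psi^{r,r'}(\sigma_i,\sigma_{i'})+o(1)\big).$$
In a Poisson process, the expected number of tuples of distinct points that lie in prescribed sets is the product of the intensities of these sets.
Hence the expected number of traversals with prescribed $(\psi_j,r_j,r_j')_{j\leq\ell}$ is
$$\bc{\frac d{kn}}^\ell\sum_{i_1,\ldots,i_\ell\ \mathrm{distinct}}\ \prod_{j=1}^\ell P(\psi_j)\big(q\,\Phi_{\psi_j}^{r_j,r_j'}(\sigma_{i_j},\sigma_{i_{j+1}})+o(1)\big)=\bc{\frac dk}^\ell\prod_{j=1}^\ell P(\psi_j)\cdot\Tr\prod_{j=1}^\ell\Phi_{\psi_j}^{r_j,r_j'}+o(1),$$
where $i_{\ell+1}=i_1$.
Sum over the $(k(k-1))^\ell$ choices of positions and over the functions for which the trace equals $t$, and divide by $2\ell$.
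This gives $\Erw[C_{\ell,t}(\G^*(\sigma))]=t\kappa_{\ell,t}+o(1)$.

A joint factorial moment counts tuples of distinct cycles.
By the same calculation, the tuples of pairwise disjoint cycles contribute the product of the means, up to $o(1)$.
The union of any other tuple has more edges than nodes.
A fixed bipartite multigraph with $v$ nodes and $e$ edges has $O(n^{v-e})$ copies in expectation, so these tuples contribute $O(1/n)$.
Thus all joint factorial moments converge, uniformly in $\sigma$, to those of independent Poisson variables, which implies the claim.
For $\G$ the intensity above is $dP(\psi)/(kn)$, and the same argument applies without the trace factor.
\qed

\appendix

\section{Proof of Theorem~\ref{Thm_cond}}\label{Apx_cond}

We run the interpolation of~\cite{CKM,CKPZ} with Lemmas~\ref{Lemma_chain} and~\ref{Lemma_pin}.
We then pass to the unplanted model as in~\cite{ACO,CKM}.
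Since $d>\dc$, there are $0<D<d$ and $\pi'\in\cP_*^2(\Omega)$ with $B(D,\pi')>0$.
Let $\Yv,\Yc$ be formed from $D$ and $\pi'$.

\subsection{The interpolation}
For $\pi\in\cP^2(\Omega)$ let $\Delta(\pi)$ be the left side of \eqref{eqPOS} with $f(x)=h(x/\xi)$.
It is continuous in $\pi$.
On $[0,1]$ this $f$ is an affine function plus $\xi^{-1}\sum_{\ell\geq2}(1-x)^\ell/(\ell(\ell-1))$.
For $\pi\in\cP_*^2(\Omega)$ the three arguments of $f$ have mean $\xi$, so the affine part cancels and \POS\ gives $\Delta(\pi)\geq0$.

Let $\vec b$ be a unary constraint with $w_{\vec b}(\sigma)=\PSI(\sigma_{\vec i},\RHO_2',\ldots,\RHO_k')/\xi$, where $\vec i\in[n]$ is uniform.
Let $\lambda$ be its law and put $\nu_t=t\nu_{n,D}+(1-t)Dn\lambda$.
By the uniformity in \eqref{eqderiv}, $F$ has jointly continuous partial derivatives in the two intensities.
With $\mu$ the posterior for $\nu_t$, Lemmas~\ref{Lemma_chain} and~\ref{Lemma_pin} give, uniformly in $t\in[0,1]$,
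$$\frac1n\frac{\dd}{\dd t}F(\nu_t)=\frac Dk\Erw\big[h(\bck{w_{\vec a}}_{\nu_t})-kh(\bck{w_{\vec b}}_{\nu_t})\big]=\frac Dk\Erw[\Delta(\pi_\mu)]-\frac{D(k-1)}k\Erw[h(\Yc)]+o^*(1).$$
Here $\Erw[\Delta(\pi_\mu)]\geq-o(1)$ by \eqref{eqcompact}.

At $t=0$ the exponential in \eqref{eqL} equals $1$ by \SYM.
So given $\CHI$, the variable $L^{\CHI}(\G_{\nu_0})$ is a product of $n$ independent factors of mean one.
At least $n-T$ of them have the law of $\Yv$.
Hence \eqref{eqh} and $h\geq0$ give $F(\nu_0)\geq(n-T)\Erw[h(\Yv)]$.
Integrating over $t$ and using that \eqref{eqdF} is non-negative, we find
$$F(n,d)/n\geq F(n,D)/n\geq B(D,\pi')+o^*(1).$$
Fix a large $T$.
Since $L^\chi\leq q^TL$, there is $\delta>0$ such that $\Erw[\ln L(\G^*)]\geq3\delta n$ for all large $n$.

\subsection{Concentration}
Define $L^+$ like $L$, but with $w_a+\delta k/d$ in place of $w_a$ in the product in \eqref{eqL}.
Then $L^+\geq L$ and $\Erw[L^+(\G)]=\eul^{\delta n}$.
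Adding a constraint changes $\ln L^+$ by $O(1)$.

We claim that $\ln L^+(\G^*)$ lies within $\delta n$ of its mean with probability $1-\eul^{-\Omega(n)}$.
First, given $\SIGMA^*$ and $|\G^*|=m\leq2dn/k$, the constraints are independent, so the bounded differences inequality applies.
Second, the resulting conditional mean is $O(1)$-Lipschitz in $m$.
Given $\SIGMA^*$, the variable $|\G^*|$ is Poisson with mean at most $dn/k$, so the Chernoff bound applies.
Third, changing one coordinate of $\SIGMA^*$ alters the intensity of $\G^*$ by $O(1)$ in total variation.
It thus alters $\Erw[\ln L^+(\G^*)\mid\SIGMA^*]$ by $O(1)$, and the bounded differences inequality applies again.
Each of the three deviations exceeds $\delta n/4$ with probability $\eul^{-\Omega(n)}$, which proves the claim.

Hence the event $\cA=\{L^+<\eul^{2\delta n}\}$ satisfies $\pr[\G^*\in\cA]\leq\eul^{-2\delta'n}$ for some $\delta'>0$ and all large $n$.
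Since $X\leq L$, Markov's inequality gives
$$\pr[X(\G)\geq\eul^{-\delta'n}]\leq\pr[\G\notin\cA]+\eul^{\delta'n}\Erw[L(\G)\one\{\G\in\cA\}]\leq\eul^{-\delta n}+\eul^{-\delta'n}.$$
By \eqref{eqsimple} the density of $\GG$ with respect to $\G$ is bounded on instances with at most $2dn/k$ constraints.
So $X(\GG)<\eul^{-\delta'n}$ with probability $1-\eul^{-\Omega(n)}$.
The theorem follows because $Z(\GG)=q^n\xi^{\vm}X(\GG)$ and any fixed deviation of $\vm/n$ from $d/k$ is exponentially unlikely.
\qed

\end{document}
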